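\documentclass[12pt]{amsart}
\usepackage[a4paper, left=28mm, right=28mm, top=28mm, bottom=34mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\End}{End}
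\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trdeg}{tr.deg}

\title[Liftings of supersingular abelian varieties]{On the Mumford--Tate groups of liftings of supersingular abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how small the Mumford--Tate group of a lifting of an abelian variety over $\overline{\F}_p$ can be. We consider liftings over the Witt vectors and, more generally, liftings of bounded ramification. For a general supersingular abelian variety of dimension $g$, we prove that the Mumford--Tate domain of every such lifting has dimension at least $g(g-1)/2$. This value is attained once the ramification bound is large enough. For $g\geq 5$, every such lifting is either Hodge generic or isogenous to the product of an elliptic curve and a Hodge generic abelian variety. In particular, the theorem of Lam and Oswal on liftings isogenous to products of elliptic curves in dimensions $2$ and $3$ has no analogue, with bounded ramification, in any higher dimension. The lower bound is a case of a theorem for arbitrary Newton polygons. Its proof uses the crystalline realization of Hodge classes and the Rapoport--Zink period morphism.
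\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be any prime number. We put $k:=\overline{\F}_p$, $W:=W(k)$, and $K_0:=W[1/p]$. Let $B$ be an abelian variety of dimension $g$ over $k$. A \textit{lifting} of $B$ is an abelian scheme $\sA$ with special fiber $B$ over the valuation ring $\sO_K$ of a finite extension $K$ of $K_0$. We call $[K:K_0]$ the \textit{ramification index} of the lifting. Thus the liftings of ramification index $1$ are those over $W$.

Let $A$ be the generic fiber of $\sA$, and choose an embedding $\overline{K}\hookrightarrow\C$. Our results hold for every such choice. Let $\MT(A_{\C})$ be the Mumford--Tate group of $H^1(A_{\C},\Q)$, and let $P\subset\MT(A_{\C})_{\C}$ be the stabilizer of the Hodge filtration. We measure the size of the Mumford--Tate group by
\[
\delta(\sA):=\delta(A_{\C}):=\dim \MT(A_{\C})_{\C}/P,
\]
the dimension of the Mumford--Tate domain. We have $\delta(\sA)=0$ exactly when $A_{\C}$ has complex multiplication (CM). If $A_{\C}$ is isogenous to a power (resp.\ a product) of elliptic curves, then $\delta(\sA)\leq 1$ (resp.\ $\delta(\sA)\leq g$). We say that $A_{\C}$ is \textit{Hodge generic} if its Mumford--Tate group is $\GSp_{2g}$. In that case $\delta(\sA)=g(g+1)/2$.

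By Honda--Tate theory, $B$ is isogenous to an abelian variety which has a CM lifting \cite{Tate}. Oort discovered that $B$ itself need not have one \cite{Oort92}. Lam and Oswal \cite{LamOswal} took up the resulting problem of how small the Mumford--Tate group of a lifting of $B$ can be, and treated supersingular abelian surfaces and threefolds. We study this problem in every dimension, for liftings of bounded ramification.

Let $X_0$ be the $p$-divisible group of an abelian variety of dimension $g$ over $k$. Let $\cM$ be the Rapoport--Zink space of $X_0$, and $\cM_{\red}$ its underlying reduced $k$-scheme; see Section \ref{sec:RZ}. A point $s\in\cM(k)$ is a $p$-divisible group $X_s$ together with a quasi-isogeny $X_0\to X_s$. Our basic result is the following lower bound, in which the Newton polygon is arbitrary.

\begin{thm}\label{thm:bound}
Let $S\subset\cM_{\red}$ be an irreducible closed subvariety, and let $e\geq1$ be an integer. There is a dense open subset $U\subset S$ with the following property. Let $B$ be an abelian variety over $k$ such that $B[p^\infty]\simeq X_s$ for some $s\in U(k)$. Then every lifting $\sA$ of $B$ of ramification index at most $e$ satisfies
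\[
\delta(\sA)\geq\dim S.
\]
\end{thm}

No restriction is placed on the degrees of the polarizations, endomorphisms, or Hodge classes of $\sA$. Infinitely many special subvarieties therefore have to be excluded at once. Since $k$ is countable, this cannot be done by comparing dimensions one subvariety at a time.

Now let $E$ be a supersingular elliptic curve over $k$, and take $X_0=E^g[p^\infty]$. Then $\cM_{\red}$ has pure dimension $g(g-1)/2$, and the $X_s$ are precisely the $p$-divisible groups of supersingular abelian varieties of dimension $g$. We say that an assertion holds for a \textit{general} supersingular abelian variety of dimension $g$ if there is a dense open subset $U\subset\cM_{\red}$ such that it holds whenever $B[p^\infty]\simeq X_s$ with $s\in U(k)$.

\begin{thm}\label{thm:ss}
Fix integers $g\geq2$ and $e\geq1$. Let $B$ be a general supersingular abelian variety of dimension $g$ over $k$, and let $\sA$ be a lifting of $B$ of ramification index at most $e$.
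\begin{enumerate}
\item[(1)] We have $\delta(\sA)\geq g(g-1)/2$. In particular, if $g\geq4$, then $A_{\C}$ is not isogenous to a product of elliptic curves.
\item[(2)] If $g\geq5$, then $A_{\C}$ is either Hodge generic, or isogenous to the product of an elliptic curve and a Hodge generic abelian variety of dimension $g-1$.
\end{enumerate}
\end{thm}

The next theorem shows that this bound cannot be improved.

\begin{thm}\label{thm:sharp}
For every $g\geq2$ there is an integer $e_0=e_0(g,p)$ with the following property. Every supersingular abelian variety of dimension $g$ over $k$ has a lifting $\sA$ of ramification index at most $e_0$ such that $A_{\C}$ contains an elliptic curve with CM. Such a lifting satisfies $\delta(\sA)\leq g(g-1)/2$.
\end{thm}

Hence, for each $e\geq e_0$, the minimum of $\delta$ over the liftings of ramification index at most $e$ of a general supersingular abelian variety is exactly $g(g-1)/2$.

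\begin{rem}
Lam and Oswal proved that supersingular abelian surfaces lift to abelian surfaces isogenous to the square of an elliptic curve, and that supersingular abelian threefolds lift to threefolds isogenous to a product of elliptic curves. They also showed that, over $W$, the product cannot in general be taken to be a cube \cite{LamOswal}. Theorem \ref{thm:ss} (1) gives $\delta\geq1$ for $g=2$ and $\delta\geq3$ for $g=3$. It thus recovers their negative result, shows that the values $1$ and $3$ in their positive results are optimal for bounded ramification, and shows that $3$ is the last dimension in which products of elliptic curves suffice. For principally polarized abelian varieties, see Corollary \ref{cor:pp}.
\end{rem}

\begin{rem}
The case $\delta=0$ is the CM lifting problem, which is the subject of the book of Chai, Conrad, and Oort \cite{CCO}. Kisin, Lam, Shankar, and Srinivasan proved that only finitely many supersingular abelian varieties of a given dimension have a CM lifting \cite[Theorem 1.1]{KLSS}. Their theorem needs no bound on the ramification. They use the fact that there are only finitely many $p$-adic CM types of a given height, and bound the fields of definition of the reductions. For $\delta>0$ the liftings vary in continuous families, and our argument is different. We know of no earlier result which excludes liftings with $\delta>0$ for a general supersingular abelian variety of dimension $g\geq4$.
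\end{rem}

\begin{rem}\label{rem:limit}
Theorem \ref{thm:bound} is false without the bound on the ramification index; see Example \ref{ex:unbounded}. We do not know whether the open subset in Theorem \ref{thm:ss} can be chosen independently of $e$. In particular, we do not decide whether every supersingular abelian variety has a lifting isogenous to a product of elliptic curves when arbitrary ramification is allowed.
\end{rem}

The proof of Theorem \ref{thm:bound} has two steps. First, we transport the Mumford--Tate group of a lifting to the crystalline cohomology of its special fiber, by way of the Galois representation. We find that the Pl\"ucker coordinates of the Hodge filtration satisfy many polynomial relations. The degrees of these relations are bounded, and their coefficients lie in a fixed finite extension of $\Q_p$. So the relations range over a \textit{compact} set. Second, we suppose that a dense set of points of $S$ has liftings with $\delta<\dim S$, and take a limit of these liftings in the Berkovich generic fiber of $\cM$. The relations survive in the limit. As the period morphism is \'etale, they bound the transcendence degree of the residue field of the limit point, and this gives a contradiction.

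Theorem \ref{thm:sharp} is proved by comparing the number of equations of a deformation problem with the dimension of its special fiber. This is the method by which Norman and Oort lift polarized abelian varieties \cite{NO}.

Sections \ref{sec:MT} and \ref{sec:RZ} contain what we need on Mumford--Tate groups and on Rapoport--Zink spaces. The relations among periods are constructed in Section \ref{sec:periods}. Theorem \ref{thm:bound} is proved in Section \ref{sec:proof1}, and Theorem \ref{thm:ss} in Section \ref{sec:proof2}. Section \ref{sec:dim} contains the dimension estimate from which Theorem \ref{thm:sharp} is deduced in Section \ref{sec:proof3}. Section \ref{sec:pp} deals with principal polarizations, and Section \ref{sec:ex} with unbounded ramification.

\section{Mumford--Tate groups of abelian varieties}\label{sec:MT}

In this section, $A$ is an abelian variety of dimension $g$ over $\C$. We put $V:=H^1(A,\Q)$ and $G:=\MT(A)$. The group $G$ is connected and reductive, and $\delta(A)$ is the dimension of the part of type $(-1,1)$ of its Lie algebra. The number $\delta(A)$ depends only on the isogeny class of $A$. We have $\MT(A\times A')\subset\MT(A)\times\MT(A')$, $\MT(A^m)\simeq\MT(A)$, and $G\subset\GSp_{2g}$. Therefore
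\begin{equation}\label{eq:delta}
\delta(A\times A')\leq\delta(A)+\delta(A'),\qquad \delta(A^m)=\delta(A),\qquad \delta(A)\leq g(g+1)/2.
\end{equation}

For a vector space $V'$ of dimension $2g$ and an integer $n\geq1$, we write
\[
T_n(V'):=\Sym^n(\wedge^gV').
\]
Let $L:=\wedge^gH^{1,0}(A)$. Its $n$-th power $L^n$ is the part of type $(ng,0)$ of $T_n(V_{\C})$.

\begin{prop}\label{prop:growth}
For every $n\geq1$, there is a $\Q$-Hodge substructure $U_n\subset T_n(V)$ such that
\[
L^n\subset U_n\otimes_{\Q}\C\qquad\text{and}\qquad \dim_{\Q}U_n\leq\binom{2g}{g}n^{\delta(A)}.
\]
\end{prop}

\begin{proof}
The stabilizer of the line $L$ in $G_{\C}$ is the parabolic subgroup $P$. We choose a Borel subgroup of $P$ and a maximal torus in it. Then $L$ is a highest weight line, say of weight $\lambda$. It generates an irreducible $G_{\C}$-submodule $R\subset\wedge^gV_{\C}$. Similarly, $L^n$ generates an irreducible submodule $R_n\subset\Sym^nR$ of highest weight $n\lambda$. Exactly $\delta(A)=\dim G_{\C}/P$ positive roots $\alpha$ satisfy $\langle\lambda,\alpha^\vee\rangle>0$, and the others are orthogonal to $\lambda$. With $\rho$ the half sum of the positive roots, Weyl's dimension formula gives
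\[
\dim R_n=\prod_{\alpha>0}\left(1+n\frac{\langle\lambda,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}\right)\leq n^{\delta(A)}\dim R.
\]

Every submodule of $\wedge^gV_{\C}$ isomorphic to $R$ contains a nonzero vector of type $(g,0)$, and hence contains $L$. So $R$ occurs with multiplicity one. The same is true of its conjugates $\tau(R)$ for $\tau\in\Aut(\C)$. The distinct conjugates are therefore linearly independent, and their number $t$ satisfies $t\dim R\leq\binom{2g}{g}$.

The space $R_n$ is spanned by the $n$-th powers of those vectors in $R$ which are highest weight vectors for some Borel subgroup. Hence $\tau(R_n)$ depends only on $\tau(R)$. The sum of the $\tau(R_n)$ is stable under $\Aut(\C)$ and under $G_{\C}$, so it is the complexification of a Hodge substructure $U_n$. Its dimension is at most $t\,n^{\delta(A)}\dim R$.
\end{proof}

The following gap estimate will be used for Theorem \ref{thm:ss} (2).

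\begin{lem}\label{lem:gap}
Assume that $g\geq2$, and that $A$ is simple and not Hodge generic. Then $\delta(A)\leq g(g+2)/4$.
\end{lem}

\begin{proof}
Let $\fh\subsetneq\mathfrak{sp}(V_{\C})$ be the complexified Lie algebra of the Hodge group. It contains the element $h$ which acts as $1$ on $H^{1,0}$ and as $-1$ on $H^{0,1}$. We have $\delta(A)=\dim\fh^+$, where $\fh^+:=\{x\in\fh\mid[h,x]=2x\}$. Let $V'$ be an irreducible $\fh$-module of dimension $m$ on which $h$ acts semisimply with eigenvalues in $\{\pm1\}$. The image of $\fh^+$ in $\End(V')$ has dimension at most $m^2/4$. If $V'$ is self-dual, this image consists of symmetric or of alternating matrices of size $m/2$. Its dimension is then at most $m(m+2)/8$.

Suppose first that $V_{\C}$ is reducible. Since $V$ is irreducible over $\Q$, all irreducible constituents of $V_{\C}$ have the same dimension $m\leq g$. Let $a$ be the number of self-dual isomorphism classes among them, and $b$ the number of dual pairs formed by the other classes. Then $(a+2b)m\leq2g$. The algebra $\fh$ acts faithfully on the sum of the $a$ self-dual modules and one module from each pair. Hence
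\[
\delta(A)\leq a\frac{m(m+2)}{8}+b\frac{m^2}{4}\leq(a+2b)\frac{m(m+2)}{8}\leq\frac{g(g+2)}{4}.
\]

Suppose next that $V_{\C}$ is irreducible, so that $\fh$ is semisimple. If $\fh=\fh_1\oplus\fh_2$ with both summands nonzero, then $V_{\C}=V_1\otimes V_2$, where $V_1$ and $V_2$ are self-dual of dimension at most $g$. As $h$ has only two eigenvalues, one of its components is zero. We may assume $h\in\fh_1$. Then $\fh^+\subset\fh_1$, and $\delta(A)\leq g(g+2)/8$.

Finally, suppose that $\fh$ is simple. The irreducible representations of a simple Lie algebra on which some semisimple element has exactly two eigenvalues are classified in \cite[1.3.7--1.3.9]{Deligne79} and \cite[\S3]{Serre}. The possibilities are as follows.
\begin{itemize}
\item $V_{\C}$ is the standard representation of a classical Lie algebra, or its dual.
\item $\fh=\mathfrak{sl}_{l+1}$, $V_{\C}=\wedge^r\C^{l+1}$ with $2\leq r\leq l-1$, and $\dim\fh^+=l$.
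\item $\fh=\mathfrak{so}_m$ with $m\geq7$, $V_{\C}$ is a spin or half-spin representation, and $\dim\fh^+=m-2$.
\end{itemize}
The first case is excluded, because $V_{\C}$ is symplectic and $\fh\neq\mathfrak{sp}(V_{\C})$. In the second case $2g\geq l(l+1)/2$ and $l\geq3$, so $\delta(A)\leq g$. In the third case $2g=2^{\lfloor(m-1)/2\rfloor}$. Then either $g=4$ and $\delta(A)\leq6$, or $\delta(A)\leq g$. The required inequality holds in all these cases.
\end{proof}

\section{Rapoport--Zink spaces}\label{sec:RZ}

We recall some results from \cite{RZ}. Let $X_0$ be as in the introduction. Consider the functor which associates to a $W$-scheme $T$, on which $p$ is locally nilpotent, the isomorphism classes of $p$-divisible groups $X$ over $T$ with a quasi-isogeny $X_0\to X$ modulo $p$. It is represented by a formal scheme $\cM$ which is locally formally of finite type over $W$ \cite[Theorem 2.16]{RZ}. If $X_0=E^g[p^\infty]$ with $E$ supersingular, then every irreducible component of $\cM_{\red}$ has dimension $g(g-1)/2$, by Viehmann's dimension formula \cite[Theorem B]{Viehmann}.

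Let $N$ be the contravariant rational Dieudonn\'e module of $X_0$, with Frobenius $F$. It has dimension $2g$ over $K_0$. Let $\Gr$ be the Grassmannian of $g$-dimensional subspaces of $N$. Let $\sA$ be a lifting of $B$ over $\sO_K$, and fix an isomorphism $B[p^\infty]\simeq X_s$. Since quasi-isogenies lift uniquely over nilpotent thickenings, $\sA[p^\infty]$ defines a morphism $\Spf\sO_K\to\cM$ with closed point $s$. We also obtain identifications
\[
H^1_{\mathrm{cris}}(B/W)[1/p]\simeq N,\qquad H^1_{\mathrm{dR}}(A/K)\simeq N\otimes_{K_0}K.
\]
The Hodge filtration $\Fil^1H^1_{\mathrm{dR}}(A/K)$ thus becomes a point of $\Gr(K)$, which we call the \textit{period} of $\sA$.

\begin{thm}[Rapoport, Zink]\label{thm:period}
There is an \'etale morphism of rigid spaces
\[
\pi\colon\cM^{\mathrm{rig}}\to\Gr^{\mathrm{rig}}
\]
which sends a $p$-divisible group over $\sO_K$ to its Hodge filtration. In particular, it sends the point defined by $\sA$ to the period of $\sA$.
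\end{thm}

\begin{proof}
This is \cite[5.16 and Proposition 5.17]{RZ}, written in contravariant form.
\end{proof}

We shall work with the associated Berkovich spaces \cite{Berkovich}. For a point $z$, let $\mathcal{H}(z)$ be its completed residue field, and let $\widetilde{\mathcal{H}}(z)$ be the residue field of the valued field $\mathcal{H}(z)$. An \'etale morphism is locally an open immersion followed by a finite \'etale morphism \cite[Lemma 2.2.8]{Huber}. Thus $\mathcal{H}(z)$ is a finite extension of $\mathcal{H}(\pi(z))$, and
\begin{equation}\label{eq:trdeg}
\trdeg_k\widetilde{\mathcal{H}}(z)=\trdeg_k\widetilde{\mathcal{H}}(\pi(z)).
\end{equation}

\section{Algebraic relations among crystalline periods}\label{sec:periods}

Choose an integer $a\geq1$ such that all slopes of $N$ lie in $a^{-1}\Z$. We put $q:=p^a$, $\Z_q:=W(\F_q)$, and $\Q_q:=\Z_q[1/p]$. For an isocrystal $D$ over $k$ with slopes in $a^{-1}\Z$, we put
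\[
D^\natural:=\bigoplus_{m\in\Z}\{\,v\in D\mid F^av=p^mv\,\}.
\]
By the Dieudonn\'e--Manin classification, $D^\natural\otimes_{\Q_q}K_0=D$. This construction commutes with tensor operations. Consequently, every subisocrystal of $T_n(N)$ is spanned by vectors in $T_n(N^\natural)$.

We fix a $\Q_q$-basis of $N^\natural$. It determines Pl\"ucker coordinates $x_I$ on $\Gr$, indexed by the subsets $I\subset\{1,\dots,2g\}$ with $g$ elements.

The link between the Mumford--Tate group and the isocrystal is the following theorem.

\begin{thm}[Deligne, Blasius, Wintenberger]\label{thm:DBW}
Let $\sA$ be an abelian scheme of relative dimension $g$ over $\sO_K$, and let $U\subset T_n(H^1(A_{\C},\Q))$ be a Hodge substructure. After replacing $K$ by a finite extension, the following hold.
\begin{enumerate}
\item[(1)] The subspace $U\otimes\Q_p$ of $T_n(H^1_{\mathrm{\acute{e}t}}(A_{\overline{K}},\Q_p))$ is stable under $\Gal(\overline{K}/K)$, and $U\otimes\C$ descends to a $K$-subspace $U_{\mathrm{dR}}$ of $T_n(H^1_{\mathrm{dR}}(A/K))$.
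\item[(2)] The $p$-adic comparison isomorphism identifies $D_{\mathrm{dR}}(U\otimes\Q_p)$ with $U_{\mathrm{dR}}$.
\end{enumerate}
\end{thm}

\begin{proof}
The subspace $U$ is the image of a projector which is a Hodge class. This class is absolutely Hodge by \cite[Theorem 2.11]{Deligne82}, which gives (1). Its \'etale and de Rham components correspond under the comparison isomorphism by \cite[Theorem 0.3]{Blasius}, which gives (2). For abelian varieties which are not defined over a number field, see \cite[\S5.6]{Moonen}.
\end{proof}

For each integer $d\geq0$, we fix an integer $n=n(g,d)\geq1$ such that
\begin{equation}\label{eq:n}
\binom{n+d+1}{d+1}>\binom{2g}{g}n^d.
\end{equation}
Let $\mathcal{P}_d$ be the set of homogeneous polynomials of degree $n$ in $d+2$ variables over $\Z_q$ which are nonzero modulo $p$. This set is compact for the $p$-adic topology.

\begin{prop}\label{prop:relations}
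Let $\sA$ be a lifting of an abelian variety $B$ with $B[p^\infty]\simeq X_s$, and let $(x_I)$ be Pl\"ucker coordinates of its period. Assume that $\delta(\sA)\leq d$. Then, for any indices $I_0,\dots,I_{d+1}$, there is a polynomial $Q\in\mathcal{P}_d$ such that
\[
Q(x_{I_0},\dots,x_{I_{d+1}})=0.
\]
\end{prop}

\begin{proof}
We apply Theorem \ref{thm:DBW} to the Hodge structure $U_n$ of Proposition \ref{prop:growth}. Enlarging $K$ does not affect the assertion. It does not change $K_0$ either, since $k$ is algebraically closed. The representation $U_n\otimes\Q_p$ is crystalline, being a subrepresentation of a crystalline representation. Hence
\[
D:=D_{\mathrm{cris}}(U_n\otimes\Q_p)\subset T_n(N)
\]
is a subisocrystal of dimension $m\leq\binom{2g}{g}n^d$, and $D\otimes_{K_0}K=U_{n,\mathrm{dR}}$.

Let $v\in\wedge^gN\otimes_{K_0}K$ be the vector with coordinates $(x_I)$. It spans $\wedge^g\Fil^1$. Since $L^n\subset U_n\otimes\C$, we have $v^n\in D\otimes_{K_0}K$. So we can write
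\[
v^n=c_1w_1+\dots+c_mw_m\qquad(c_j\in K),
\]
where $w_1,\dots,w_m\in T_n(N^\natural)$ is a basis of $D^\natural$. The coordinates of $v^n$ in the monomial basis are nonzero integer multiples of the monomials of degree $n$ in the $x_I$. All these monomials therefore lie in $\Q_qc_1+\dots+\Q_qc_m$. By \eqref{eq:n}, the monomials of degree $n$ in $x_{I_0},\dots,x_{I_{d+1}}$ are linearly dependent over $\Q_q$. Multiplying a nontrivial relation by a suitable power of $p$, we obtain $Q$.
\end{proof}

\section{Proof of Theorem \ref{thm:bound}}\label{sec:proof1}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:bound}}]
We may assume $\dim S\geq1$, and we put $d:=\dim S-1$. Let $\Sigma$ be the set of $s\in S(k)$ such that some abelian variety with $p$-divisible group $X_s$ has a lifting $\sA_s$ of ramification index at most $e$ with $\delta(\sA_s)\leq d$. We have to show that $\Sigma$ is not Zariski dense in $S$. Suppose that it is dense, and choose $\sA_s$ for each $s\in\Sigma$.

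\medskip
\noindent\textit{Step 1: a limit of the liftings.}
Choose an affine open formal subscheme $\Spf R\subset\cM$ which meets $S$, with $R$ a quotient of
\[
W\langle T_1,\dots,T_b\rangle[[t_1,\dots,t_c]].
\]
We replace $S$ and $\Sigma$ by their intersections with $\Spf R$. Let $Y$ be the affinoid domain in the generic fiber of $\Spf R$ defined by $|t_j|^e\leq|p|$ for all $j$. As a Berkovich space, $Y$ is compact and Hausdorff.

The lifting $\sA_s$ gives a continuous homomorphism $R\to\sO_K$ with $[K:K_0]\leq e$. The images of the $t_j$ lie in the maximal ideal of $\sO_K$, so they have absolute value at most $|p|^{1/e}$. Thus $\sA_s$ defines a point $z_s\in Y$. This is the only place where we use the bound on the ramification index.

Since $S$ is irreducible and $\Sigma$ is dense, there is an ultrafilter $\mathcal{U}$ on $\Sigma$ which contains $\Sigma\cap S'$ for every nonempty open subset $S'\subset S$. We put
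\[
z:=\lim_{\mathcal{U}}z_s\in Y,\qquad w:=\pi(z)=\lim_{\mathcal{U}}\pi(z_s).
\]

\medskip
\noindent\textit{Step 2: a lower bound at $z$.}
Choose $f_1,\dots,f_{d+1}\in R$ whose restrictions to $S$ are algebraically independent over $k$. Let $H$ be a polynomial over $W$ in $d+1$ variables which is nonzero modulo $p$. The function $f:=H(f_1,\dots,f_{d+1})$ is invertible on a nonempty open subset $S'\subset S$. Hence $|f(z_s)|=1$ for all $s\in\Sigma\cap S'$, and so $|f(z)|=1$. As $H$ is arbitrary, the images of $f_1,\dots,f_{d+1}$ in $\widetilde{\mathcal{H}}(z)$ are algebraically independent over $k$. Therefore
\begin{equation}\label{eq:lower}
\trdeg_k\widetilde{\mathcal{H}}(z)\geq d+1.
\end{equation}

\medskip
\noindent\textit{Step 3: an upper bound at $w$.}
Fix indices $I_0,\dots,I_{d+1}$. For a homogeneous polynomial $Q$ of degree $n=n(g,d)$ over $\Z_q$, the formula
\[
\varphi_Q:=\frac{|Q(x_{I_0},\dots,x_{I_{d+1}})|}{\max_I|x_I|^n}
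\]
defines a continuous function on the Berkovich space of $\Gr$. It is bounded by the maximum $\|Q\|$ of the absolute values of the coefficients of $Q$.

By Proposition \ref{prop:relations}, for each $s\in\Sigma$ there is $Q_s\in\mathcal{P}_d$ with $\varphi_{Q_s}(\pi(z_s))=0$. Since $\mathcal{P}_d$ is compact, the limit $Q:=\lim_{\mathcal{U}}Q_s$ exists in $\mathcal{P}_d$. In particular, $Q\neq0$. We have
\[
\varphi_Q(\pi(z_s))=\varphi_{Q-Q_s}(\pi(z_s))\leq\|Q-Q_s\|.
\]
Passing to the limit, we get $\varphi_Q(w)=0$.

Now choose $I_0$ with $x_{I_0}(w)\neq0$. Let $\kappa\subset\mathcal{H}(w)$ be the subfield generated over $K_0$ by all the ratios $x_I/x_{I_0}$. We have just shown that any $d+1$ of these ratios are algebraically dependent over $K_0$. So $\trdeg_{K_0}\kappa\leq d$. The field $\kappa$ is dense in $\mathcal{H}(w)$, and hence has the same residue field. Elements of $\kappa$ whose residues are algebraically independent over $k$ are algebraically independent over $K_0$. It follows that
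\[
\trdeg_k\widetilde{\mathcal{H}}(w)\leq d.
\]
In view of \eqref{eq:trdeg}, this contradicts \eqref{eq:lower}. Thus $\Sigma$ is not dense, and we may take for $U$ the complement of its closure.
\end{proof}

\section{Proof of Theorem \ref{thm:ss}}\label{sec:proof2}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ss}}]
We apply Theorem \ref{thm:bound} to each irreducible component of $\cM_{\red}$, and remove the other components from the resulting open subset. The components form a locally finite family, so the union of these subsets is open and dense in $\cM_{\red}$. Every component has dimension $g(g-1)/2$. This proves
\begin{equation}\label{eq:ssbound}
\delta(\sA)\geq g(g-1)/2.
\end{equation}
By \eqref{eq:delta}, a product of $g$ elliptic curves has $\delta\leq g$. Since $g<g(g-1)/2$ for $g\geq4$, we obtain (1).

Assume $g\geq5$. Let $A_{\C}$ be isogenous to a product of simple abelian varieties of dimensions $g_1,\dots,g_r$. If $g_i\leq g-2$ for all $i$, then \eqref{eq:delta} gives
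\[
\delta(\sA)\leq\sum_i\frac{g_i(g_i+1)}{2}\leq\frac{g-1}{2}\sum_ig_i=\frac{g(g-1)}{2}.
\]
The second inequality is strict unless every $g_i$ equals $g-2$. That is impossible, since $g-2$ does not divide $g$. So \eqref{eq:ssbound} forces a simple factor $A'$ of dimension $g$ or $g-1$.

Suppose that $A'$ is not Hodge generic. By Lemma \ref{lem:gap} and \eqref{eq:delta}, we have
\[
\delta(\sA)\leq\frac{g(g+2)}{4}\qquad\text{or}\qquad\delta(\sA)\leq1+\frac{(g-1)(g+1)}{4},
\]
according as $\dim A'=g$ or $\dim A'=g-1$. For $g\geq5$ both bounds are smaller than $g(g-1)/2$, which contradicts \eqref{eq:ssbound}. This proves (2).
\end{proof}

\section{Abelian varieties containing a supersingular elliptic curve}\label{sec:dim}

Let $E$ be a supersingular elliptic curve over $k$. In preparation for Theorem \ref{thm:sharp}, we bound the number of moduli of abelian varieties in characteristic $p$ which receive a nonzero homomorphism from $E$. We use the following theorem.

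\begin{thm}[Norman, Oort]\label{thm:NO}
Consider the moduli scheme over $k$ of abelian varieties of dimension $m$ with a polarization of a fixed degree and a level structure. The degree may be divisible by $p$. The ordinary locus is dense in this scheme. For $0\leq r\leq m$, the locus where the $p$-rank is at most $r$ has dimension $m(m-1)/2+r$.
\end{thm}

\begin{proof}
See \cite[Theorems 3.1 and 4.1]{NO}.
\end{proof}

The next lemma is a case of the known computation of the dimensions of homomorphism schemes of truncated $p$-divisible groups; see for example \cite{GV}. We give a direct proof.

\begin{lem}\label{lem:hom}
Let $k\subset\kappa\subset\Omega$ be algebraically closed fields. Let $B'$ be an abelian variety over $\kappa$ of dimension $m$ and $p$-rank $r$, and let $H\subset E$ be a finite subgroup scheme. Then every homomorphism $u\colon H_\Omega\to B'_\Omega$ is defined over an algebraically closed subfield of $\Omega$ of transcendence degree at most $m-r$ over $\kappa$.
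\end{lem}

\begin{proof}
The prime-to-$p$ part of $u$ is defined over $\kappa$. So we may assume that $H$ is the kernel of the $j$-th power of Frobenius on $E$. Then $H$ is isomorphic to a quotient of $E[p^j]$. Its covariant Dieudonn\'e module is therefore generated by one element $x$ with $Fx=Vx$.

Let $M$ be the covariant Dieudonn\'e module of $B'[p^\infty]$, and put $\theta:=F-V$. The homomorphism $u$ is determined by the element $u(x)$ of $(p^{-j}M/M)\otimes_{W(\kappa)}W(\Omega)$, and this element is killed by $\theta$.

For coprime integers $c,d\geq0$, let $M_{c,d}$ be the Dieudonn\'e module over $\kappa$ with generators $e_0,e_1,\dots$ and relations
\[
pe_i=e_{i+c+d},\qquad Fe_i=e_{i+c},\qquad Ve_i=e_{i+d};
\]
see \cite[\S5.3]{dJO}. Let $M_{c,d}^{\geq i}$ be the submodule generated by $e_i,e_{i+1},\dots$, and put $\mu:=\min(c,d)$. The map $\theta$ sends $M_{c,d}^{\geq i}$ into $M_{c,d}^{\geq i+\mu}$. On the graded pieces it is one of the maps
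\[
y\mapsto y^p,\qquad y\mapsto-y^{1/p},\qquad y\mapsto y^p-y^{1/p}
\]
from $\kappa$ to $\kappa$, all of which are surjective. By completeness, $\theta M_{c,d}=M_{c,d}^{\geq\mu}$. This submodule has colength $\mu$.

By the Dieudonn\'e--Manin classification, $M[1/p]$ contains a Dieudonn\'e lattice $M'\simeq\bigoplus_iM_{c_i,d_i}$. After scaling, we may assume $M'\supset p^{-j}M$. Then $M'/\theta M'$ has length $\sum_i\min(c_i,d_i)$. The \'etale and multiplicative factors contribute nothing to this sum, and every other factor contributes at most its dimension. So the length is at most $m-r$.

We regard $M'/M$ as a perfect commutative algebraic group over $\kappa$. The kernel and the cokernel of its endomorphism $\theta$ have the same dimension. The cokernel is a quotient of $M'/\theta M'$, so this dimension is at most $m-r$. Since $u(x)$ is an $\Omega$-point of the kernel, the lemma follows.
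\end{proof}

\begin{prop}\label{prop:moduli}
Let $B$ be an abelian variety of dimension $g\geq2$ over an algebraically closed field $\Omega\supset k$. Let $\lambda$ be a polarization on $B$, and let $f\colon E_\Omega\to B$ be a nonzero homomorphism. Then $(B,\lambda,f)$ descends to an algebraically closed subfield of $\Omega$ of transcendence degree at most $g(g-1)/2$ over $k$.
\end{prop}

\begin{proof}
Let $B'$ be the reduced identity component of the kernel of $f^\vee\circ\lambda\colon B\to E^\vee_\Omega$. It is an abelian subvariety of dimension $g-1$. Let $r$ be its $p$-rank. By Theorem \ref{thm:NO}, $B'$ descends to an algebraically closed subfield $\kappa\subset\Omega$ with
\[
\trdeg_k\kappa\leq(g-1)(g-2)/2+r.
\]

Since $f^\vee\circ\lambda\circ f$ is an isogeny, $f$ and the inclusion of $B'$ define an isogeny $E_\Omega\times B'\to B$. Its kernel has trivial scheme-theoretic intersection with $0\times B'$. So the kernel is the graph of a homomorphism $u$ from a finite subgroup scheme of $E_\Omega$ to $B'$. Every finite subgroup scheme of $E_\Omega$ is defined over $k$, being the product of a Frobenius kernel and a group of order prime to $p$.

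By Lemma \ref{lem:hom}, the homomorphism $u$, and hence the pair $(B,f)$, descends to an algebraically closed field whose transcendence degree over $k$ is at most
\[
\frac{(g-1)(g-2)}{2}+r+(g-1-r)=\frac{g(g-1)}{2}.
\]
Homomorphisms of abelian varieties do not change under an extension of algebraically closed fields. Therefore $\lambda$ descends to the same field.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:proof3}

We control the ramification by means of a standard lemma.

\begin{lem}\label{lem:lift}
Let $\Lambda$ be the valuation ring of a finite extension of $K_0$, and let $Z$ be a quasi-projective $\Lambda$-scheme. There is an integer $e_0$ such that every $k$-point of $Z$ in the closure of the generic fiber lifts to an $\sO_K$-point with $[K:K_0]\leq e_0$.
\end{lem}

\begin{proof}
We pass to the projective closures of the irreducible components which dominate $\Lambda$. So we may assume that $Z$ is integral, projective, and flat, of relative dimension $m$. Since $k$ is infinite, there are $m+1$ linear forms with no common zero on the special fiber. They define a finite surjective morphism $Z\to\mathbb{P}^m_\Lambda$, say of generic degree $\nu$.

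Let $y\in Z(k)$, and lift its image to a $\Lambda$-point of $\mathbb{P}^m_\Lambda$. By the going-down theorem, $y$ has a generization $y'$ lying over the generic point of this $\Lambda$-point. As $\mathbb{P}^m_\Lambda$ is normal, every function on the preimage of an affine open subset satisfies a monic equation of degree at most $\nu$ over that subset. By the primitive element theorem, the residue field $K$ of $y'$ has degree at most $\nu$ over $\Lambda[1/p]$. The point $y'$ extends to an $\sO_K$-point through $y$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
Choose an elliptic curve with CM by an imaginary quadratic field in which $p$ does not split. It has a smooth model $\sE$ over the valuation ring $\Lambda$ of a finite extension of $K_0$, and the special fiber $E$ of $\sE$ is supersingular.

Fix a level $\ell\geq3$ prime to $p$, and positive integers $d_1,d_2$. Let $\sH$ be the quasi-projective $\Lambda$-scheme which classifies the following data: an abelian scheme $\sA$ of relative dimension $g$ with a level $\ell$ structure, a polarization $\lambda$ of degree $d_1$, and a homomorphism $f\colon\sE\to\sA$ such that $f^\vee\circ\lambda\circ f$ has degree $d_2$. Applying Proposition \ref{prop:moduli} at the geometric generic points of the special fiber, we get
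\begin{equation}\label{eq:special}
\dim(\sH\otimes_\Lambda k)\leq g(g-1)/2.
\end{equation}

Let $y\in\sH(k)$, and let $(B,\lambda,f)$ be the corresponding triple. The universal deformation ring of $B$ is $\Lambda[[t_1,\dots,t_{g^2}]]$. By a theorem of Mumford, the deformation ring $R$ of $(B,\lambda)$ is its quotient by an ideal with $g(g-1)/2$ generators \cite[Theorem 2.3.3]{Oort71}. Let $\mathfrak{m}$ be the maximal ideal of $R$. The completed local ring of $\sH$ at $y$ is $R/J$, where $J$ defines the locus over which $f$ extends.

The obstruction to extending $f$ from $R/J$ to $R/\mathfrak{m}J$ lies in
\[
H^1(E,f^*T_B)\otimes_kJ/\mathfrak{m}J\simeq(J/\mathfrak{m}J)^{\oplus g}.
\]
Modulo the $g$ components of this obstruction, $f$ extends as a morphism of schemes, and after a translation as a homomorphism. These components therefore generate $J/\mathfrak{m}J$. By Nakayama's lemma, $J$ is generated by $g$ elements. Hence
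\[
\dim R/J\geq1+g^2-\frac{g(g-1)}{2}-g=1+\frac{g(g-1)}{2}.
\]
Comparing with \eqref{eq:special}, we see that $y$ lies in the closure of the generic fiber of $\sH$. By Lemma \ref{lem:lift}, all $k$-points of $\sH$ lift with bounded ramification index.

It remains to see that finitely many pairs $(d_1,d_2)$ suffice. Every supersingular abelian variety $B$ of dimension $g\geq2$ admits an isogeny $\phi\colon E^g\to B$ whose degree is bounded in terms of $g$ and $p$; see \cite[1.6 and 1.8]{LiOort}. Let $\lambda$ be the pullback of the product polarization by the isogeny $\deg(\phi)\phi^{-1}\colon B\to E^g$. Let $f$ be the restriction of $\phi$ to the first factor. Then the degrees of $\lambda$ and of $f^\vee\circ\lambda\circ f$ are bounded as well.

We have obtained a lifting $\sA$ of $B$, of ramification index bounded in terms of $g$ and $p$, with a nonzero homomorphism from $\sE$. So $A_{\C}$ is isogenous to the product of a CM elliptic curve and an abelian variety of dimension $g-1$. By \eqref{eq:delta}, we have $\delta(\sA)\leq g(g-1)/2$.
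\end{proof}

\section{Principally polarized abelian varieties}\label{sec:pp}

For $g\geq3$, principally polarized supersingular abelian varieties have fewer than $g(g-1)/2$ moduli. Theorem \ref{thm:bound} gives the following statement for them. The polarization is not required to lift.

\begin{cor}\label{cor:pp}
Fix $g\geq2$ and $e\geq1$. Let $\mathcal{S}_g$ be the supersingular locus in the moduli space of principally polarized abelian varieties of dimension $g$ over $k$. There is a dense open subset of $\mathcal{S}_g$ such that, for each of its points $(B,\lambda)$, every lifting $\sA$ of $B$ of ramification index at most $e$ satisfies
\[
\delta(\sA)\geq\lfloor g^2/4\rfloor.
\]
In particular, $A_{\C}$ is not isogenous to a power of an elliptic curve if $g\geq3$, and it is not isogenous to a product of elliptic curves if $g\geq5$.
\end{cor}

\begin{proof}
We use the following result of Li and Oort \cite[4.2, 4.3, 4.9]{LiOort}. Every irreducible component of $\mathcal{S}_g$ receives a dominant quasi-finite morphism from an irreducible variety $T$ of dimension $\lfloor g^2/4\rfloor$. This morphism is given by a principally polarized abelian scheme $\mathscr{B}$ over $T$, and there is an isogeny $E^g\times T\to\mathscr{B}$ of $p$-power degree under which the polarization pulls back to a constant one.

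The isogeny defines a morphism $T\to\cM_{\red}$. The image of a point of $T$ in $\cM_{\red}$ determines the kernel of the isogeny, and hence the polarized fiber of $\mathscr{B}$. So this morphism is also quasi-finite, and the closure $S$ of its image has dimension $\lfloor g^2/4\rfloor$. Let $U\subset S$ be as in Theorem \ref{thm:bound}. The preimage of $U$ is dense and open in $T$, and its image in $\mathcal{S}_g$ contains a dense open subset of the given component. The last sentence of the corollary follows from \eqref{eq:delta}.
\end{proof}

For $g=4$ we have $\lfloor g^2/4\rfloor=g$. So the corollary does not decide whether a general principally polarized supersingular fourfold has a lifting isogenous to a product of elliptic curves.

\section{An example with unbounded ramification}\label{sec:ex}

We now justify the first assertion of Remark \ref{rem:limit}. The example rests on the fact that kernels of Frobenius can be lifted when enough ramification is allowed.

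\begin{lem}\label{lem:frob}
Let $B$ be an abelian variety over $k$, and let $j_1,\dots,j_m\geq0$. There is a lifting $\sA$ of $B$ with finite flat subgroup schemes $C_1,\dots,C_m\subset\sA$ such that $\sA/C_i$ is a lifting of the Frobenius twist $B^{(p^{j_i})}$ for every $i$.
\end{lem}

\begin{proof}
Choose a polarization and a level structure on $B$, and let $Z_0$ be the corresponding fine moduli scheme over $W$. Let $Z\to Z_0$ be the projective morphism which classifies tuples $(C_1,\dots,C_m)$ of finite locally free subgroup schemes of orders $p^{j_i\dim B}$. The kernels of the $j_i$-th powers of Frobenius define a section $\sigma$ over $Z_0\otimes k$.

At an ordinary point $y$, these kernels lift to the canonical lifting, as the multiplicative parts of the $p^{j_i}$-torsion. Thus $\sigma(y)$ lies in the closure of the generic fiber of $Z$. The ordinary points are dense by Theorem \ref{thm:NO}, so the same holds for every $y\in Z_0(k)$. We conclude by Lemma \ref{lem:lift}.
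\end{proof}

\begin{exm}\label{ex:unbounded}
Let $E$ be a supersingular elliptic curve over $\F_{p^2}$, and identify its Frobenius kernel with $\alpha_p$. For $t\in k$, let $B_t$ be the quotient of $E^2$ by the image of
\[
\alpha_p\to E^2,\qquad y\mapsto(y,ty).
\]
If $q'$ is a power of $p^2$, then $B_t^{(q')}\simeq B_{t^{q'}}$.

Let $m\geq4$ and $g:=2m$. The products $B_{t_1}\times\dots\times B_{t_m}$ define a morphism $\mathbb{A}^m_k\to\cM_{\red}$ which is injective on $k$-points. The closure $S$ of its image has dimension $m$.

Let $t\in k$, and let $q_1,\dots,q_m$ be powers of $p^2$. Applying Lemma \ref{lem:frob} to $B_t$, we obtain a lifting $\prod_i\sA/C_i$ of
\[
B_{t^{q_1}}\times\dots\times B_{t^{q_m}}.
\]
This lifting is isogenous to the $m$-th power of an abelian surface. By \eqref{eq:delta}, it has $\delta\leq3$.

The points $(t^{q_1},\dots,t^{q_m})$ are Zariski dense in $\mathbb{A}^m_k$. Indeed, if $H$ is a nonzero polynomial in $m$ variables and $q_1,\dots,q_m$ increase fast enough, then $H(T^{q_1},\dots,T^{q_m})$ is a nonzero polynomial in $T$. Hence a dense set of points of $S$ has liftings with $\delta\leq3<\dim S$. So the open subset $U$ in Theorem \ref{thm:bound} cannot be chosen independently of $e$.
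\end{exm}

\end{document}
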